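\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\kx}{\KK^*}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\xh}{X(\HH)}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NGT}{\mathcal{NGT}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\DeclareMathOperator{\Fract}{Fract}

\begin{document}

\title[Prime elements of CGL extensions via denominators]
{From quantum tori to prime elements of CGL extensions via ideals of denominators}
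\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl and Yakimov classified the homogeneous prime elements of every CGL extension $R$, and used them to place $R$ between a quantum affine space algebra and its quantum torus. We give a short, elementary proof of these theorems in full generality. Each skew derivation in the presentation of $R$ is inner on the quantum torus built at the preceding step. We show by a direct computation that the ideal of denominators of the element inducing it is generated by a single prime element, unless the derivation is zero. The proof requires neither Cauchon's deleting derivations homomorphism nor the theory of torus invariant prime ideals. The equivariant unique factorization theorem of Launois, Lenagan, and Rigal, on which the original proof rests, is obtained as a consequence.
\end{abstract}

\maketitle

\section{Introduction}
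\label{intro}

Let $R$ be an iterated skew polynomial extension of a field $\KK$,
\begin{equation}
\label{Riter}
R=\KK[x_1][x_2;\sig_2,\de_2]\cdots[x_N;\sig_N,\de_N].
\end{equation}
Write $R_k$ for the subalgebra generated by $x_1,\dots,x_k$, and put $R_0=\KK$, $\sig_1=\mathrm{id}$, $\de_1=0$. An initial quantum cluster for $R$ is provided by inclusions
\begin{equation}
\label{emb}
\calA\subseteq R\subset\calT\subset\Fract(R),
\end{equation}
in which $\calA$ is a quantum affine space algebra and $\calT$ is its quantum torus. Goodearl and Yakimov \cite{GY1} constructed such inclusions whenever $R$ is a \emph{Cauchon--Goodearl--Letzter} (\emph{CGL}) \emph{extension} \cite[Definition 3.1]{LLR}. This means that a $\KK$-torus $\HH$ acts rationally on $R$ by algebra automorphisms and that, for each $k\in[1,N]:=\{1,\dots,N\}$:
\begin{enumerate}
\item[(i)] there are scalars $\la_{kj}\in\kx$ with $\sig_k(x_j)=\la_{kj}x_j$ for $j<k$;
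\item[(ii)] $\de_k$ is locally nilpotent on $R_{k-1}$;
\item[(iii)] $x_k$ is an $\HH$-eigenvector;
\item[(iv)] some $h_k\in\HH$ acts on $R_{k-1}$ as $\sig_k$, and multiplies $x_k$ by a scalar $\la_k$ that is not a root of unity.
\end{enumerate}
We set $\la_{kk}:=1$ and $\la_{jk}:=\la_{kj}^{-1}$ for $j<k$. The action grades $R$ by the character lattice $\xh$, and the words \emph{homogeneous} and \emph{graded} refer to this grading.

An element $u$ of a domain $B$ is \emph{normal} if $uB=Bu$. It is \emph{prime} if, in addition, $u\ne0$ and $B/Bu$ is a domain. Following \cite{GY1}, let $\NN(B)$ be the subalgebra generated by all normal elements of $B$. The algebras $\NN(R_1),\dots,\NN(R_N)$ together generate the \emph{normal Gelfand--Tsetlin subalgebra} $\NGT(R)$ of $R$.

The purpose of this paper is to give a simple proof of the following two theorems, which are \cite[Theorems 1.1 and 1.2]{GY1}.

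\begin{theorem}[Goodearl--Yakimov]
\label{t1}
If $R$ is a CGL extension, then $\calA:=\NGT(R)$ is a quantum affine space algebra on $N$ generators, and \eqref{emb} holds for $\calA$ and its quantum torus $\calT$.
\end{theorem}

The second theorem is the main result of \cite{GY1}, and it supplies the generators of $\calA$. For a function $\mu$ on $[1,N]$, let $p(k)$ and $s(k)$ be the predecessor and the successor of $k$ in its level set of $\mu$. When they do not exist, put $p(k)=-\infty$ and $s(k)=+\infty$, respectively. Set
\[
C(k):=\{j\in[1,k]\mid\mu(j)=\mu(k)\}.
\]

\begin{theorem}[Goodearl--Yakimov]
\label{t2}
Let $R$ be a CGL extension as in \eqref{Riter}, and let $n$ be the number of $k\in[1,N]$ with $\de_k=0$. There are a surjection $\mu:[1,N]\to[1,n]$ and, for each $k$ with $p(k)\ne-\infty$, a homogeneous element $c_k\in R_{k-1}$ of degree $\sum_{j\in C(k)}\deg x_j$, such that the elements
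\begin{equation}
\label{y}
y_k:=\begin{cases}
y_{p(k)}x_k-c_k,&\text{if }p(k)\ne-\infty,\\
x_k,&\text{if }p(k)=-\infty
\end{cases}
\end{equation}
satisfy the following.

{\rm(a)} For each $k\in[1,N]$, the set $\{y_j\mid j\le k<s(j)\}$ lists all homogeneous prime elements of $R_k$, up to nonzero scalar multiples and without repetition.

{\rm(b)} For all $j,k\in[1,N]$,
\[
y_ky_j=q_{kj}y_jy_k,\qquad\text{where}\quad
q_{kj}:=\prod_{a\in C(k)}\ \prod_{b\in C(j)}\la_{ab}.
\]
\end{theorem}

These theorems underlie the quantum cluster structures of \cite{GY2}, and they continue to be used, e.g., in \cite{LLO,Y2}. The only proof known to us is the original one, whose plan is also followed in the Poisson setting in \cite{GY3}. It starts from the theorem of Launois, Lenagan, and Rigal \cite{LLR} that every $R_k$ is an $\HH$-UFD. It also uses the complete primeness of $\HH$-prime ideals \cite{GLe}, the description of the $\HH$-prime ideals of a skew polynomial ring over an $\HH$-simple ring \cite[Lemma II.5.10]{BG}, and Cauchon's homomorphism $R_{k-1}\to R_k[x_k^{-1}]$ \cite{Ca}. (The later construction of normal elements in \cite{GLa} uses this homomorphism too.) These tools leave three possibilities for the homogeneous prime elements of $R_k$. One possibility is then excluded by a vanishing theorem for skew derivations, which is proved by simultaneous induction with the classification \cite[Theorem 4.2]{GY1}.

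We use none of these results. Suppose that a quantum torus containing $R_{k-1}$ has been constructed. On this torus $\de_k$ is inner, say $\de_k(t)=d_kt-\sig_k(t)d_k$. Our main point, Proposition \ref{pden}, is that if $d_k\ne0$, then the ideal of denominators
\[
\{b\in R_{k-1}\mid bd_k\in R_{k-1}\}
\]
is generated by one homogeneous prime element. This element is $y_{p(k)}$, and clearing the denominator of $x_k-d_k$ gives $y_k$. No third possibility appears. The commutation scalars can be read off at once, because the elements $x_k-d_k$ commute up to the scalars $\la_{kj}$.

Several ingredients come from earlier work. The closest is that of Jordan \cite{J2}, who determined the skew derivations of quantum tori for toric automorphisms and used them to embed iterated skew polynomial rings in quantum tori, one variable at a time. Lemma \ref{linner} and the passage from $x_k$ to $x_k-d_k$ are instances of his results. He also gave general criteria for an element of degree one in a skew polynomial ring to be normal or prime \cite{J1}, \cite[Section 3]{J2}. Lemma \ref{lnu} is essentially Richard's \cite[Lemme 7.2.3.2]{Ri}, which is used in \cite{GY1} as well. The identities in Proposition \ref{pden} are found in \cite[Theorem 3.6]{GY1}, where they are derived from Cauchon's homomorphism. Our contribution is the argument with the ideal of denominators, together with an induction that carries unique factorization along with it. All of the lemmas just mentioned are proved below.

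Section \ref{systems} sets up the inductive hypothesis. The inductive step is in Section \ref{step}, and Theorems \ref{t1} and \ref{t2} are deduced in Section \ref{CGL}. We do not revisit the further results of \cite{GY1}, such as those on maximal tori and symmetric CGL extensions.

\subsection{Notation}
As in \cite{GY1}, the field $\KK$ is infinite, of any characteristic, and multiplication in $B[x;\sig,\de]$ obeys $xb=\sig(b)x+\de(b)$, with $\sig$ an automorphism. The algebras $R_k$ are noetherian domains whose units are scalars, so they have (two-sided) division rings of fractions \cite{GW}. An element $f\in\Fract(R)$ is called homogeneous of degree $\chi\in\xh$ if $h\cdot f=\chi(h)f$ for all $h\in\HH$. A subalgebra generated by such elements is graded.

We write $a\sim b$ for $a\in\kx b$, and say that $a$ and $b$ \emph{quasi-commute} if $ab\sim ba$. A subalgebra of $\Fract(R)$ is a \emph{quantum torus on} $y_1,\dots,y_m$ if these elements are nonzero and quasi-commute, and the Laurent monomials $y^g:=y_1^{g_1}\cdots y_m^{g_m}$, $g\in\Zset^m$, form a basis of it. The $y^g$ with all $g_i\ge0$ span the corresponding \emph{quantum affine space algebra}.

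\section{Systems of homogeneous prime elements}
\label{systems}

In this section, $B$ is an $\xh$-graded domain whose units are scalars. For a normal element $u$, we write $u\mid b$ if $b\in Bu$. Recall that one-sided inverses in a domain are two-sided.

\begin{definition}
\label{dsystem}
Let $P$ be a finite set of homogeneous prime elements of $B$ which quasi-commute and are pairwise nonproportional. A \emph{$P$-monomial} is a nonzero scalar times a product, possibly empty, of elements of $P$, called its \emph{factors}. We call $P$ a \emph{prime system} of $B$ if every nonzero graded ideal of $B$ contains a $P$-monomial.
\end{definition}

A $P$-monomial is homogeneous and normal, and reordering its factors only changes it by a scalar. The next lemma collects the usual consequences of unique factorization, cf.\ \cite{Ch} and \cite[Section 2]{GY1}. For part (d), cf.\ \cite[Proposition 6.20]{Y1}.

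\begin{lemma}
\label{lsystem}
Let $P$ be a prime system of $B$.

{\rm(a)} Every nonzero homogeneous normal element $a\in B$ is a $P$-monomial.

{\rm(b)} Every homogeneous prime element of $B$ is proportional to an element of $P$, and no element of $P$ divides another.

{\rm(c)} Let $b,c\in B$, and let $u$ be a $P$-monomial none of whose factors divides $c$. If $u\mid bc$, then $u\mid b$.

{\rm(d)} The algebra $\NN(B)$ is generated by $P$.
\end{lemma}

\begin{proof}
(a) The graded ideal $Ba$ contains a $P$-monomial $ba$. A factor of this monomial divides $b$ or $a$. Cancel it on the left in the first case and on the right in the second, and repeat. When no factors remain, what is left of $a$ is a unit, hence a scalar.

(b) If a prime element equals $ab$, then it divides $a$ or $b$, and cancellation shows that the other one is a unit. So a prime element is not a product of two nonunits. Together with (a), this gives both statements.

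(c) A factor of $u$ divides $bc$ but not $c$, so it divides $b$. Cancel it on the left from $u$ and $b$, and repeat.

(d) Let $a\ne0$ be normal, let $r\ne0$ be homogeneous, and write $ar=r'a$. Make $\xh$ a totally ordered group. Highest degrees add under multiplication in $B$, and so do lowest degrees. Hence $r'$ is homogeneous of the same degree as $r$, and $a_\chi r=r'a_\chi$ for every homogeneous component $a_\chi$ of $a$. Thus $a_\chi B\subseteq Ba_\chi$, and by symmetry $a_\chi$ is normal. Now apply (a).
\end{proof}

\section{From a prime system of $B$ to a prime system of $B[x;\sig,\de]$}
\label{step}

\subsection{Standing assumptions}
\label{assume}
Fix a step $k\in[1,N]$ of a CGL extension. In this section we abbreviate $R_{k-1}$, $R_k$, $x_k$, $\sig_k$, $\de_k$, $\la_k$ to $B$, $R$, $x$, $\sig$, $\de$, $\la$, and we assume:
\begin{enumerate}
\item[$\bullet$] \emph{$B$ has a prime system $P$.}
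\item[$\bullet$] \emph{$B\subseteq\calT\subseteq\Fract(B)$, where $\calT$ is a quantum torus on homogeneous elements $y_1,\dots,y_{k-1}$ of $B$.}
\end{enumerate}
Extend $\sig$ and $\de$ to $\Fract(R)$ by $\sig(f):=h_k\cdot f$ and $\de(f):=xf-\sig(f)x$. Then $\sig$ multiplies each homogeneous element by a scalar, which is $\la$ for elements of degree $\deg x$. The $\sig$-derivation $\de$ raises degrees by $\deg x$ and satisfies $\sig\de=\la\de\sig$. It preserves $\calT$, because $\de(y_j)\in B$ and $\de(y_j^{-1})=-\sig(y_j)^{-1}\de(y_j)y_j^{-1}$.

\subsection{Two properties of the skew derivation $\de$}

\begin{lemma}
\label{linner}
There is a homogeneous element $d\in\calT$ of degree $\deg x$, possibly zero, such that $\de(t)=dt-\sig(t)d$ for all $t\in\calT$.
\end{lemma}

\begin{proof}
Write $\de|_\calT=\sum_{g\in\Zset^{k-1}}\de^g$, where $\de^g$ maps each $y^f$ into $\KK y^{f+g}$. Every $\de^g$ is a $\sig$-derivation, and only finitely many are nonzero because $\calT$ is finitely generated. So it suffices to treat one nonzero component $\eta=\de^g$. The element $w:=y^g$ then has degree $\deg x$, whence $\sig(w)=\la w$.

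Let $t$ be a Laurent monomial, and write $wt=\gamma tw$ with $\gamma\in\kx$. Applying $\eta$ gives
\[
\la w\eta(t)+\eta(w)t=\gamma\sig(t)\eta(w)+\gamma\eta(t)w.
\]
Since $\eta(t)\in\KK wt$, the last term equals $w\eta(t)$. Multiplying on the left by $w^{-1}$ and using $\gamma w^{-1}\sig(t)=\sig(t)w^{-1}$, we get
\[
(1-\la)\eta(t)=w^{-1}\eta(w)\,t-\sig(t)\,w^{-1}\eta(w).
\]
Thus $\eta$ is induced by $(1-\la)^{-1}w^{-1}\eta(w)\in\KK w$.
\end{proof}

Fix such a $d$ and put $z:=x-d$. This element is homogeneous of degree $\deg x$, and
\begin{equation}
\label{z}
zt=\sig(t)z,\qquad\forall t\in\calT.
\end{equation}
The powers of $x$ are left linearly independent over $\calT$, as one sees by clearing denominators, and $z^m\in x^m+\sum_{i<m}\calT x^i$. Therefore
\begin{equation}
\label{Tz}
R\subseteq\bigoplus_{i\ge0}\calT x^i=\bigoplus_{i\ge0}\calT z^i=\calT[z;\sig].
\end{equation}

By local nilpotence, each nonzero $b\in B$ has a finite order
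\[
\nu(b):=\max\{m\ge0\mid\de^m(b)\ne0\}.
\]

\begin{lemma}
\label{lnu}
For nonzero $a,b\in B$ we have $\nu(ab)=\nu(a)+\nu(b)$. In particular, $\de(b)\in Bb$ implies $\de(b)=0$.
\end{lemma}

\begin{proof}
Since $\sig\de=\la\de\sig$, induction on $m$ gives the $q$-Leibniz rule
\[
\de^m(ab)=\sum_{i=0}^m\binom{m}{i}_{\!\la}\,\de^i\sig^{m-i}(a)\,\de^{m-i}(b).
\]
The Gaussian binomial coefficients are nonzero, as $\la$ is not a root of unity. So the sum has exactly one nonzero term for $m=\nu(a)+\nu(b)$, and none for larger $m$. The last statement follows because $\nu(\de(b))<\nu(b)$ whenever $\de(b)\ne0$.
\end{proof}

\subsection{The ideal of denominators of $d$}

\begin{proposition}
\label{pden}
Assume that $d\ne0$. Then there is $u\in P$ such that $c:=ud$ lies in $B$ and $u\nmid c$. If $\sig(u)=\al u$, then
\begin{equation}
\label{du}
du=\al\la\,ud\qquad\text{and}\qquad\de(u)=\al(\la-1)c\ne0.
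\end{equation}
Moreover, $\de(\pi)=0$ for all $\pi\in P\setminus\{u\}$.
\end{proposition}

\begin{proof}
The set $I:=\{b\in B\mid bd\in B\}$ is a nonzero graded left ideal of $B$. It is two-sided, since $b\sig(a)d=bda-b\de(a)$ for $a,b\in B$. Choose a $P$-monomial $u\in I$ with as few factors as possible. Put $c:=ud\ne0$, and write $\sig(u)=\al u$, so that $\sig(c)=\al\la c$. No factor of $u$ divides $c$, for otherwise it could be cancelled on the left in $ud=c$.

We claim that $I=Bu$. Given $b\in I$, write $ub=b'u$ with $b'\in B$. Then $b'c=u(bd)\in uB$, so $b'=ub''$ for some $b''\in B$ by Lemma \ref{lsystem}(c). Hence $b=b''u$.

Now consider $e:=du-\sig(c)$. It lies in $B$, because $du=\de(u)+\al c$. Furthermore,
\[
ed=dc-\sig(c)d=\de(c)\in B.
\]
Thus $e\in I=Bu$, and so $\de(c)=ed\in Bc$. Lemma \ref{lnu} forces $\de(c)=0$, and hence $e=0$. This proves \eqref{du}, and shows that $\nu(u)=1$.

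Since $\nu$ is additive, $u=\pi_0u'$ for some $\pi_0\in P$ and some $P$-monomial $u'$ with $\de(u')=0$. Then $c\sim\de(u)=\de(\pi_0)u'$, so every factor of $u'$ divides $c$. Therefore $u'$ is a scalar, and after rescaling we have $u\in P$.

Finally, let $\pi\in P\setminus\{u\}$. We have $u\de(\pi)=c\pi-u\sig(\pi)d$ and $u\sig(\pi)d\sim\pi c$, whence $\pi\mid u\de(\pi)$. As $\pi\nmid u$, it follows that $\pi\mid\de(\pi)$, and $\de(\pi)=0$ by Lemma \ref{lnu}.
\end{proof}

In particular, $d=0$ if and only if $\de$ vanishes on $B$. In that case we set $u:=1$, $c:=0$, $\al:=1$. In both cases, define the homogeneous element
\[
v:=uz=ux-c\in R.
\]

\subsection{A prime system of $B[x;\sig,\de]$}

\begin{theorem}
\label{tstep}
The set $P':=(P\setminus\{u\})\cup\{v\}$ is a prime system of $R$.
\end{theorem}

\begin{proof}
The elements of $P'$ quasi-commute by \eqref{z}, and they are pairwise nonproportional because $v\notin B$.

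\smallskip
\emph{Step 1. The elements of $P'$ quasi-commute with $x$ and are prime in $R$.}

If $\pi\in P\setminus\{u\}$, then $\de(\pi)=0$, so $x\pi\sim\pi x$. Hence $\pi$ is normal in $R$, and $R/R\pi\cong(B/B\pi)[x;\sig,\de]$ is a domain. If $d=0$, then $v=x$ is normal and $R/Rv\cong B$.

Let $d\ne0$. By \eqref{z} we have $vB=Bv$ and $zd=\la dz$. With \eqref{du}, this gives
\[
xv=(z+d)uz=\al uz^2+\al\la\,udz=\al uz(z+d)=\al vx.
\]
So $v$ is normal in $R$. Setting $z=0$ in \eqref{Tz} defines an algebra homomorphism $\varepsilon:R\to\calT$ which fixes $B$, sends $x$ to $d$, and kills $v$. As $\calT$ is a domain, it suffices to prove $\ker\varepsilon\subseteq Rv$. Let $f=\sum_{i=0}^mb_ix^i\in\ker\varepsilon$, with $b_i\in B$ and $b_m\ne0$. Then $m\ge1$, and
\[
0=\varepsilon(f)u^m=\sum_{i=0}^mb_id^iu^m,\qquad\text{where}\quad d^iu^m\sim c^iu^{m-i}
\]
by \eqref{du}. Hence $u\mid b_mc^m$, and so $b_m=bu$ for some $b\in B$. The element $f-bvx^{m-1}$ lies in $\ker\varepsilon$ and has smaller degree in $x$. By induction on $m$, we get $f\in Rv$.

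\smallskip
\emph{Step 2. Every nonzero graded ideal $J$ of $R$ contains $u^ay$ for some integer $a\ge0$ and some $P'$-monomial $y$.}

Expand elements of $R$ in powers of $z$ by \eqref{Tz}. Among the nonzero homogeneous elements of $J$, choose $f=\sum_{i=0}^mt_iz^i$, with $t_i\in\calT$ and $t_m\ne0$, having the fewest nonzero terms. If $\sig(f)=\beta f$, then $\sig(t_i)=\beta\la^{-i}t_i$. Since $uz=v$ and $zu=\al v$ lie in $R$, the ideal $J$ contains the homogeneous element
\[
(uz)fu-\beta\la^{-m}uf(zu)
=\sum_{i=0}^m\beta\al^{i+1}(\la^{-i}-\la^{-m})\,ut_iu\,z^{i+1}.
\]
This has exactly one nonzero term fewer than $f$, because $\la$ is not a root of unity. So it is zero, and $f=t_mz^m$. Here $t_m\in B$, since it is the coefficient of $x^m$ in $f$.

Consequently, the set $\{b\in B\mid bz^m\in J\}$ is nonzero. It is a graded ideal of $B$ by \eqref{z}, so it contains a $P$-monomial $w$. Then $J$ contains $u^mwz^m\sim wv^m$, which has the required form.

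\smallskip
\emph{Step 3. One can take $a=0$ in Step 2.}

This is clear if $d=0$, since then $u=1$. Let $d\ne0$, and suppose that $u^ay\in J$ with $a>0$. By Step 1, $u^axy\sim u^ayx\in J$. By \eqref{du}, $\de(u^a)=du^a-\al^au^ad=\al^a(\la^a-1)u^ad$. Therefore
\[
u^ady\sim\de(u^a)y=xu^ay-\al^au^axy\in J.
\]
It follows that $u^{a-1}(vy)=u^axy-u^ady\in J$. Since $vy$ is a $P'$-monomial, we can repeat this until $a=0$.
\end{proof}

\section{Prime elements and quantum tori of CGL extensions}
\label{CGL}

We return to a CGL extension $R=R_N$ as in \eqref{Riter}.

\subsection{Proof of Theorem \ref{t2}}
We define $\mu(k)$ and a homogeneous element $y_k\in R_k$ recursively, so that the following hold for every $k$:
\begin{enumerate}
\item[(A$_k$)] The set $P_k$ of those $y_j$ for which $j$ is the largest element of a level set of $\mu|_{[1,k]}$ is a prime system of $R_k$.
\item[(B$_k$)] $R_k$ is contained in a quantum torus $\calT_k\subseteq\Fract(R_k)$ on $y_1,\dots,y_k$.
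\end{enumerate}
For $k=0$, take $P_0=\varnothing$ and $\calT_0=\KK$.

Let $k\ge1$. Conditions (A$_{k-1}$) and (B$_{k-1}$) are the assumptions of Subsection \ref{assume}, so Section \ref{step} provides elements $z,u,c,v$. Put $z_k:=z$ and $y_k:=v=uz_k$. If $\de_k=0$, then $y_k=x_k$, and we let $\mu(k)$ be the least positive integer not yet taken by $\mu$. If $\de_k\ne0$, then $u=y_j\in P_{k-1}$ for some $j$, and we put $\mu(k):=\mu(j)$ and $c_k:=c$. In this case $p(k)=j$. In both cases \eqref{y} holds, and Theorem \ref{tstep} gives (A$_k$).

The element $u$ is a Laurent monomial of $\calT_{k-1}$. So, by \eqref{z}, $y_k$ quasi-commutes with $y_1,\dots,y_{k-1}$, and $\calT_{k-1}y_k^i=\calT_{k-1}z_k^i$ for all $i\in\Zset$. Now \eqref{Tz} gives (B$_k$), with $\calT_k:=\bigoplus_{i\in\Zset}\calT_{k-1}z_k^i$. This completes the recursion.

By construction, the image of $\mu$ is $[1,n]$ and $P_k=\{y_j\mid j\le k<s(j)\}$. Part (a) follows from (A$_k$) and Lemma \ref{lsystem}(b). Next, we have
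\begin{equation}
\label{yz}
y_k=\prod_{j\in C(k)}z_j,
\end{equation}
with the factors in increasing order of $j$. Since $\deg z_j=\deg x_j$, the elements $y_k$ and $c_k=y_{p(k)}(x_k-z_k)$ have degree $\sum_{j\in C(k)}\deg x_j$. For the same reason, \eqref{z} gives
\[
z_kz_j=\sig_k(z_j)z_k=\la_{kj}z_jz_k,\qquad\forall j<k.
\]
Thus $z_az_b=\la_{ab}z_bz_a$ for all $a,b\in[1,N]$, and part (b) follows from \eqref{yz}. \qed

\subsection{Proof of Theorem \ref{t1}}
By (A$_k$) and Lemma \ref{lsystem}(d), the algebra $\NN(R_k)$ is generated by $P_k$. Since $y_k\in P_k\subseteq\{y_1,\dots,y_k\}$, the algebra $\NGT(R)$ is generated by $y_1,\dots,y_N$. By (B$_N$), it is a quantum affine space algebra whose quantum torus $\calT_N$ lies between $R$ and $\Fract(R)$. \qed

\begin{remark}
A nonzero $\HH$-prime ideal of $R$ contains a $P_N$-monomial by (A$_N$). It then contains one of its factors, since these are homogeneous and normal. This recovers the theorem of Launois, Lenagan, and Rigal that $R$ is an $\HH$-UFD \cite[Proposition 3.2]{LLR}.
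\end{remark}

Proposition \ref{pden} also shows how to compute the data in Theorem \ref{t2}. If $\de_k\ne0$, then $y_{p(k)}$ is the only element of $P_{k-1}$ not killed by $\de_k$, and $c_k$ is given by \eqref{du}.

\begin{example}
Let $q\in\kx$ not be a root of unity, and let $r\ge0$. The CGL extension of \cite[Example 4.4]{GY1} has the relations
\[
x_2x_1=qx_1x_2+1,\qquad x_3x_1=q^{-1}x_1x_3+x_2^r,\qquad x_3x_2=qx_2x_3,
\]
with $\la_2=q^{-1}$ and $\la_3=q^{r+1}$. For $k=2$ we have $u=y_1=x_1$, $\al=q$, and $\de_2(u)=1$, so $y_2=x_1x_2-(1-q)^{-1}$. For $k=3$ we have $u=y_2$, $\al=1$, and $\de_3(u)=x_2^{r+1}$. Hence $\de_3$ is induced by $(q^{r+1}-1)^{-1}y_2^{-1}x_2^{r+1}$, and
\[
y_3=y_2x_3-(q^{r+1}-1)^{-1}x_2^{r+1},
\]
in agreement with \cite{GY1}.
\end{example}

\begin{thebibliography}{LLO}

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, Basel, 2002.

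\bibitem[Ca]{Ca} G. Cauchon, \emph{Effacement des d\'erivations et spectres premiers des alg\`ebres quantiques}, J. Algebra \textbf{260} (2003), 476--518.

\bibitem[Ch]{Ch} A. W. Chatters, \emph{Non-commutative unique factorization domains}, Math. Proc. Cambridge Philos. Soc. \textbf{95} (1984), 49--54.

\bibitem[GLa]{GLa} K. R. Goodearl and S. Launois, \emph{Catenarity in quantum nilpotent algebras}, arXiv:2008.01423.

\bibitem[GLe]{GLe} K. R. Goodearl and E. S. Letzter, \emph{The Dixmier--Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem[GW]{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge Univ. Press, Cambridge, 2004.

\bibitem[GY1]{GY1} K. R. Goodearl and M. T. Yakimov, \emph{From quantum Ore extensions to quantum tori via noncommutative UFDs}, Adv. Math. \textbf{300} (2016), 672--716; arXiv:1208.6267.

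\bibitem[GY2]{GY2} K. R. Goodearl and M. T. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. \textbf{247} (2017), no. 1169; arXiv:1309.7869.

\bibitem[GY3]{GY3} K. R. Goodearl and M. T. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, arXiv:1801.01963.

\bibitem[J1]{J1} D. A. Jordan, \emph{Normal elements of degree one in Ore extensions}, Comm. Algebra \textbf{30} (2002), 803--807.

\bibitem[J2]{J2} D. A. Jordan, \emph{Skew derivations of quantum tori and quantum affine spaces}, arXiv:2405.10848.

\bibitem[LLR]{LLR} S. Launois, T. H. Lenagan, and L. Rigal, \emph{Quantum unique factorisation domains}, J. London Math. Soc. (2) \textbf{74} (2006), 321--340.

\bibitem[LLO]{LLO} S. Launois, S. A. Lopes, and I. Oppong, \emph{Derivations and Hochschild cohomology of quantum nilpotent algebras}, arXiv:2505.06205.

\bibitem[Ri]{Ri} L. Richard, \emph{\'Equivalence rationnelle et homologie de Hochschild pour certaines alg\`ebres polynomiales classiques et quantiques}, Th\`ese, Universit\'e Blaise Pascal, 2002.

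\bibitem[Y1]{Y1} M. Yakimov, \emph{On the spectra of quantum groups}, Mem. Amer. Math. Soc. \textbf{229} (2014), no. 1078.

\bibitem[Y2]{Y2} M. Yakimov, \emph{Maximal green sequences for quantum and Poisson CGL extensions}, arXiv:2603.14376.

\end{thebibliography}

\end{document}
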